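\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\res}{res}
\def\p{\partial}
\def\M{\mathbb M}

\begin{document}

\title{Matrix Toda lattice hierarchy and\\ elliptic spin Ruijsenaars--Schneider hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of the matrix and multi-component 2D Toda lattice hierarchies which are elliptic or trigonometric in the lattice variable. We prove that their poles and spin variables obey Hamiltonian equations in all positive and negative times. The Hamiltonians of the matrix flows are residues of $\tr L^{\pm m}(\lambda)$, where $L(\lambda)$ is the Lax matrix of the spin Ruijsenaars--Schneider model. The Poisson bracket is explicit and remains regular when poles collide. If the lattice step has infinite order modulo the periods, the construction gives all elliptic solutions, whatever the multiplicities of their poles. As a consequence, the original, undeformed elliptic spin model of Krichever and Zabrodin is Liouville integrable with respect to an explicit quadratic bracket.
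\end{abstract}

\tableofcontents

\section{Introduction}

The matrix Toda lattice hierarchy \cite{UT84} describes commuting deformations of two difference operators in a variable $x$, with step $\eta$ and with $\ell\times\ell$ coefficients. Its flows form two families, with times $t_m$ and $\bar t_m$, and in the multi-component version each of them splits further. When the coefficients are elliptic or trigonometric in $x$, there are finitely many poles per period. One then expects the whole hierarchy to reduce to a finite-dimensional Hamiltonian system for these poles.

Reductions of this kind go back to \cite{AMM77}, and to Krichever's identification of the poles of KP solutions with Calogero--Moser particles \cite{K80}. For rational KP solutions, Shiota \cite{Shiota} matched all higher times with higher Hamiltonians, and Wilson \cite{Wilson} included collisions by replacing the particles with matrices. Ben-Zvi and Nevins \cite{BN} extended Wilson's picture to elliptic and multi-component KP solutions.

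For the Toda lattice, Krichever and Zabrodin \cite{KZ} showed that the first flow gives the Ruijsenaars--Schneider (RS) model if $\ell=1$, and a spin generalization of it if $\ell>1$. The higher Hamiltonians were identified for $\ell=1$ and distinct poles. Iliev \cite{Iliev} treated rational solutions, and Prokofev and Zabrodin treated trigonometric \cite{PZ19} and then elliptic ones \cite{PZ21}. Penciak \cite{Penciak} described a completed spin RS phase space by spectral sheaves, as a first step towards a geometric correspondence with the Toda hierarchy.

For $\ell>1$ the Poisson structure is itself an obstacle. It is known in the rational \cite{AF} and trigonometric \cite{CF,AO} cases. In the elliptic case Krichever \cite{K98} found a symplectic form in terms of spectral data, which Soloviev \cite{Soloviev} made explicit for two particles. Recently Arutyunov and Hardi \cite{AH} (see also \cite{AHP}) obtained an explicit bracket for a deformed model, in which the pole of the Lax matrix is split into $\ell$ distinct dynamical points. That bracket is singular when the points merge, and the limit found there for the collective spin variables violates the Jacobi identity.

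In this paper we establish the correspondence of hierarchies for every $\ell$, collisions included. We replace the $\ell$ dynamical points of \cite{AH} by a full $\ell\times \ell$ matrix $\nu$, and the positions of the particles by an $N\times N$ matrix $X$. The phase space $\mathcal P$, defined precisely in section 3, consists of solutions of
\begin{equation}\label{i1}
[X,Z]-\eta Z=ba
\end{equation}
together with $\nu$, taken modulo $GL_N$. Here $a$ is of size $\ell\times N$ and $b$ is of size $N\times\ell$. If $X$ and $\nu$ are diagonal and $x_{ij}=x_i-x_j\ne\eta$, the Lax matrix is
\begin{equation}\label{i2}
L_{ij}(\lambda)=\sum_{\alpha=1}^{\ell}b_{i\alpha}a_{\alpha j}\,\Phi(x_{ij}-\eta,\lambda-\nu_\alpha),
\qquad
\Phi(x,\lambda)=\frac{\sigma(x+\lambda)}{\sigma(x)\sigma(\lambda)}.
\end{equation}
Here $\sigma$ is either the Weierstrass function of a lattice $\Gamma$, or $\gamma^{-1}\sinh\gamma x$ with $\Gamma=\frac{\pi i}{\gamma}\mathbb Z$. We put $\zeta=\sigma'/\sigma$ and use the word ``elliptic'' for both cases. Elliptic solutions are defined by conditions (E1), (E2) of section 2, which are the matrix form of the usual ansatz for the tau-function.

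\begin{theorem}
Let $\eta\notin\Gamma$.

{\rm (a)} Formulas (\ref{br1}), (\ref{br2}) define a holomorphic Poisson structure on the manifold $\mathcal P$, which has dimension $2N\ell+\ell^2$. The spectral invariants of $L(\lambda)$ are in involution.

{\rm (b)} Every point of $\mathcal P$ gives an elliptic solution of the matrix Toda hierarchy, with denominator $\det\sigma(x-X)$. The evolution in $t_m$ and $\bar t_m$ is the motion of this point with the Hamiltonians
\begin{equation}\label{i3}
H_m=\frac1m\sum\res_{\lambda}\tr L^m(\lambda),\qquad
\bar H_m=-\frac1m\sum\res_{\lambda}\tr L^{-m}(\lambda).
\end{equation}
The sums contain one representative of each pole modulo $\Gamma$, fixed by the monodromy of the solution. The multi-component flows have the Hamiltonians (\ref{Hp}), (\ref{Hn}).

{\rm (c)} If $\eta$ has infinite order in $\mathbb C/\Gamma$, every elliptic solution arises in this way, for some $N\ge0$. The point of $\mathcal P$ is unique once $\nu$ and representatives of the poles modulo $\Gamma$ are fixed. For arbitrary $\eta\notin\Gamma$ the same holds for all solutions satisfying {\rm (E1)} whose wave operators have simple poles, no two of which differ by $\eta$.

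{\rm (d)} The locus $\nu=0$ is invariant, and on it $H_1$ generates the equations of \cite{KZ}. Put $f=ba$, $\zeta_{ij}=\zeta(x_{ij})$ for $i\ne j$, and $\zeta_{ii}=0$. On functions of $x_i,f_{ij}$ which are invariant under conjugation of $f$ by diagonal matrices, the formulas
\begin{equation}\label{i4}
\begin{gathered}
\{x_i,x_j\}=0,\qquad \{x_i,f_{kl}\}=\delta_{il}f_{kl},\\
\{f_{ij},f_{kl}\}=\bigl(\zeta_{ik}+\zeta_{jl}+\zeta(x_{kj}-\eta)-\zeta(x_{il}-\eta)\bigr)f_{il}f_{kj}
\end{gathered}
\end{equation}
define a Poisson bracket. The model with $\operatorname{rank}f=\ell\le N$ is Liouville integrable with respect to it.
\end{theorem}

The pole dynamics of \cite{PZ19,PZ21} is the case $\ell=1$ with distinct poles.

Section 2 recalls the hierarchy and defines its elliptic solutions. Section 3 constructs the phase space and proves (a). In section 4 we build wave functions from the Lax matrix, and in section 5 we derive the Hamiltonian equations, which proves (b). Part (c) is proved in section 6. Section 7 contains the proof of (d) and the comparison with earlier formulas.

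\section{The matrix Toda lattice hierarchy}

\subsection{Wave operators}

Let $T=e^{\eta\p_x}$. The wave operators are formal series
$$
W=I+\sum_{k\ge1}\xi_k(x)T^{-k},\qquad \bar W=g(x)+\sum_{k\ge1}\bar\xi_k(x)T^{k},\qquad \det g\not\equiv0,
$$
with meromorphic $\ell\times\ell$ coefficients. Their symbols $w(x,z)$, $\bar w(x,z)$ are obtained by replacing $T$ with $z$. Up to exponential factors these are the wave functions. Fix two decompositions $I=\sum E_\alpha=\sum\bar E_\alpha$ into constant orthogonal idempotents, and put
$$
\mathcal B_{m\alpha}=WE_\alpha T^mW^{-1},\qquad \bar{\mathcal B}_{m\alpha}=\bar W\bar E_\alpha T^{-m}\bar W^{-1},\qquad m\ge1.
$$
The hierarchy consists of the Sato equations
\begin{equation}\label{sato}
\begin{aligned}
\p_{t_{m\alpha}}W&=-(\mathcal B_{m\alpha})_{<0}W,&\qquad \p_{t_{m\alpha}}\bar W&=(\mathcal B_{m\alpha})_{\ge0}\bar W,\\
\p_{\bar t_{m\alpha}}W&=(\bar{\mathcal B}_{m\alpha})_{<0}W,& \p_{\bar t_{m\alpha}}\bar W&=-(\bar{\mathcal B}_{m\alpha})_{\ge0}\bar W,
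\end{aligned}
\end{equation}
where the subscripts select powers of $T$. The trivial decomposition gives the matrix hierarchy, with times $t_m,\bar t_m$. Idempotents of rank one give the multi-component hierarchy.

The equations are compatible \cite{UT84}, and they determine the Taylor series of a solution from its initial value. We work locally in the times, with finitely many of them nonzero.

Write $W^{-1}=\sum_{k\ge0}T^{-k}\xi^*_k(x)$. For $j\ge0$ let $w_j$, $\bar w_j$ be the symbols of $(T^jW^{-1})_{\ge0}W$ and $(T^jW^{-1})_{\ge0}\bar W$. We abbreviate $\mathbf w=(w,\bar w)$ and $\mathbf w_j=(w_j,\bar w_j)$. Directly from the definition,
\begin{gather}
\mathbf w_0=\mathbf w,\qquad \mathbf w_j(x)=z\,\mathbf w_{j-1}(x+\eta)+\xi_j^*(x)\,\mathbf w(x),\label{rec}\\
w_{j-1}(x+\eta)=z^{j-1}-z^{-1}\xi^*_j(x)+O(z^{-2}).\label{rec1}
\end{gather}

\subsection{Elliptic solutions}

For $\omega\in\Gamma$ put $\kappa=\kappa(\omega)=\zeta(x+\omega)-\zeta(x)$. Then $\Phi(x+\omega,\lambda)=e^{\kappa\lambda}\Phi(x,\lambda)$. Monodromy relations of this kind are always meant for all $\omega\in\Gamma$.

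In the trigonometric case, a relation between $F(x+\omega)$ and $F(x)$ has the following meaning. The function $F$ is $\Gamma$-periodic and has finite limits $F(\pm\infty)$ as ${\rm Re}\,\gamma x\to\pm\infty$. The relation holds with $F(x+\omega)$, $F(x)$, $\kappa$ replaced by $F(+\infty)$, $F(-\infty)$, $2\gamma$.

A subset of $\mathbb C$ is called \emph{reduced} if no two of its points differ by a nonzero element of $\Gamma$. We call a pair $W,\bar W$ \emph{elliptic} if it has the following two properties.
\begin{itemize}
\item[(E1)] There are a matrix $\nu$ and formal series $\Lambda(z)=\nu+O(z^{-1})$, $\bar\Lambda(z)=\mu+O(z)$, with $\spec\nu\cup\spec\mu$ reduced, such that
\begin{equation}\label{bloch}
w(x+\omega,z)=e^{-\kappa\nu}w(x,z)e^{\kappa\Lambda(z)},\qquad
\bar w(x+\omega,z)=e^{-\kappa\nu}\bar w(x,z)e^{\kappa\bar\Lambda(z)}.
\end{equation}
\item[(E2)] The coefficients of all the $\mathbf w_j$ have a common denominator which is a finite product $\prod_i\sigma(x-x_i)$.
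\end{itemize}
A solution is called elliptic if its initial value is. We shall see that it then remains so. For $\nu=0$ the Lax operators $WTW^{-1}$ and $\bar WT^{-1}\bar W^{-1}$ have $\Gamma$-periodic coefficients.

When multi-component times are used, we require that the $E_\alpha$ commute with $\Lambda(z)$ and that the corresponding blocks of $\Lambda(z)$ have coprime characteristic polynomials over $\mathbb C((z^{-1}))$. We require the same of $\bar E_\alpha$ and $\bar\Lambda(z)$ over $\mathbb C((z))$. For the matrix hierarchy this requirement is empty.

For $\ell=1$ the series $\mathbf w_j$ have a simple meaning in terms of the tau-function. With the usual Miwa shifts,
$$
\sum_{j\ge0}\frac{w_j}{u^{j+1}}=\frac{\tau(x,{\bf t}+[u^{-1}]-[z^{-1}],\bar{\bf t})}{(u-z)\,\tau(x,{\bf t},\bar{\bf t})},\qquad
\sum_{j\ge0}\frac{\bar w_j}{u^{j+1}}=\frac{\tau(x+\eta,{\bf t}+[u^{-1}],\bar{\bf t}-[z])}{u\,\tau(x,{\bf t},\bar{\bf t})}.
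$$
Indeed, for the right hand sides the recursion (\ref{rec}) is the pair of three-term Hirota equations quoted in \cite[section 2]{PZ19}. So the tau-functions of \cite{PZ19,PZ21} satisfy (E2), even if their zeros are multiple. They satisfy (\ref{bloch}) with $\nu=0$ and $\mu=N\eta$.

We shall use Liouville's theorem in the following form.

\begin{lemma}
Let $D$ be an operator on a finite-dimensional space with no eigenvalues in $\Gamma\setminus0$, and let $v$ be a vector. If $F$ is entire and
$$
F(x+\omega)=e^{\kappa D}F(x)+\frac{e^{\kappa D}-1}{D}\,v,
$$
then $F$ is constant and $DF+v=0$.
\end{lemma}

\begin{proof}
Passing to $\binom F1$ and $\left(\begin{smallmatrix}D&v\\0&0\end{smallmatrix}\right)$, we may assume $v=0$. Take a basis of $\Gamma$ with $\kappa_1\omega_2-\kappa_2\omega_1=2\pi i$. The function $e^{-x\kappa_1D/\omega_1}F$ has period $\omega_1$, and its Fourier coefficients satisfy
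$$
e^{2\pi in\omega_2/\omega_1}F_n=e^{-2\pi iD/\omega_1}F_n .
$$
Hence $F_n=0$ for $n\ne0$, and $DF_0=0$. In the trigonometric case $F$ is bounded, hence constant, and $(e^{2\gamma D}-1)F=0$ gives $DF=0$.
\end{proof}

We also need $\Phi(-x,-\lambda)=-\Phi(x,\lambda)$ and the Fay identity
\begin{equation}\label{fay}
\Phi(x,\lambda)\Phi(y,\lambda')=\Phi(x+y,\lambda)\Phi(y,\lambda'-\lambda)+\Phi(x+y,\lambda')\Phi(x,\lambda-\lambda').
\end{equation}
The function $\Phi_0=1/x+1/\lambda$ satisfies (\ref{fay}) as well. We put
$$
\tilde\Phi(x,\lambda)=\Phi(x,\lambda)-\frac1x,\qquad \varphi(x,\lambda)=\Phi(x,\lambda)-\frac1x-\frac1\lambda .
$$
The function $\varphi$ is symmetric and holomorphic for $x,\lambda\notin\Gamma\setminus0$, and $\varphi(x,0)=\zeta(x)-1/x$. All contour integrals below are counterclockwise and include the factor $1/2\pi i$.

\section{The phase space of the spin model}

\subsection{The Lax matrix}

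We first treat $Y=X-\eta$ as an independent matrix. Consider tuples $(X,Y,Z,a,b,\nu)$ such that
\begin{equation}\label{rel}
YZ-ZX=ba
\end{equation}
and such that the sets $\spec X\cup\spec Y$ and $\spec\nu$ are reduced.

Formulas will be written as if $X,Y,\nu$ were diagonal, with entries $x_i,y_i,\nu_\alpha$ and differences $x_{ij},y_{ij},\nu_{\alpha\beta}$. They are to be read through the holomorphic functional calculus. For instance, $F(\nu_\alpha,x_i)a_{\alpha i}$ stands for an entry of
\begin{equation}\label{calc}
\oint\!\!\oint F(u,v)\,(u-\nu)^{-1}a\,(v-X)^{-1}\,du\,dv,
\end{equation}
which makes sense for all matrices. With this convention, and with $\rho=(\lambda-\nu)^{-1}$, we define
\begin{equation}\label{lax}
L(\lambda)=b\rho a+L^0(\lambda),\qquad
L^0_{ij}(\lambda)=Z_{ij}+\sum_\alpha b_{i\alpha}a_{\alpha j}\,\varphi(y_i-x_j,\lambda-\nu_\alpha),
\end{equation}
$$
A_{\alpha i}(x,\lambda)=\Phi(x-x_i,\lambda-\nu_\alpha)\,a_{\alpha i},\qquad
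B_{i\alpha}(x,\lambda)=b_{i\alpha}\,\Phi(y_i-x,\lambda-\nu_\alpha).
$$

Let $\mathcal Q$ be the set of tuples with $\det L\not\equiv0$. In the trigonometric case we require $\det L(\pm\infty)\ne0$. By (\ref{lax}), the points of $\mathcal Q$ satisfy two conditions familiar from bow varieties \cite{NT}:
\begin{itemize}
\item[(S1)] no nonzero $X$-invariant subspace lies in $\ker a\cap\ker Z$;
\item[(S2)] no proper $Y$-invariant subspace contains ${\rm im}\,b+{\rm im}\,Z$.
\end{itemize}
The set $\mathcal Q$ is a manifold of dimension $2N^2+2N\ell+\ell^2$. Indeed, a matrix $K$ orthogonal to the image of the differential of (\ref{rel}) satisfies $ZK=0$, $aK=0$ and $XK=KY$. Its image is zero by (S1).

Call a point \emph{generic} if $X,Y,\nu$ have simple spectra and $\spec X\cap\spec Y=\emptyset$. Where the last condition holds, (\ref{rel}) determines $Z$, so $X,Y,a,b,\nu$ are free coordinates and
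$$
L_{ij}(\lambda)=\sum_\alpha b_{i\alpha}a_{\alpha j}\,\Phi(y_i-x_j,\lambda-\nu_\alpha).
$$

We claim that generic points are dense in $\mathcal Q$. It suffices to separate the spectra of $X$ and $Y$. If $a=0$, then $Z=L$ is invertible, and we can perturb $a$ and solve (\ref{rel}) for $Y$. So let $a\neq0$. The substitution
$$
X\to X+MZ+Ka,\qquad Y\to Y+ZM,\qquad b\to b-ZK
$$
preserves (\ref{rel}). We use two standard facts of linear control theory \cite[Chapter 2]{Wonham}. By Heymann's lemma, (S1) and $a\ne0$ imply that for some $M$ no nonzero $(X+MZ)$-invariant subspace lies in $\ker a$. By the pole assignment theorem, the spectrum of $X+MZ+Ka$ can then be prescribed arbitrarily by the choice of $K$. Thus the two spectra are disjoint on a nonempty Zariski open set of pairs $(M,K)$. This set contains arbitrarily small pairs, which proves the claim.

Consequently, holomorphic identities need only be checked at generic points. One example is
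\begin{equation}\label{Lmon}
L(\lambda+\omega)=e^{\kappa Y}L(\lambda)e^{-\kappa X}.
\end{equation}

\subsection{The Poisson bracket}

We let $X$, $-Y$ and $\nu$ generate changes of basis in the three spaces on which they act. For a constant matrix $u$ this means
\begin{equation}\label{br1}
\begin{aligned}
\{X,\tr uX\}&=[u,X],&\quad \{a,\tr uX\}&=-au,\\
\{Y,\tr uY\}&=-[u,Y],& \{b,\tr uY\}&=-ub,\\
\{\nu,\tr u\nu\}&=[u,\nu],& \{a,\tr u\nu\}&=ua,\qquad \{b,\tr u\nu\}=-bu.
\end{aligned}
\end{equation}
All other brackets of $X,Y,\nu$ with $X,Y,\nu,a,b$ vanish. For the spin variables we set
\begin{equation}\label{br2}
\begin{aligned}
\{a_{\alpha i},a_{\beta j}\}&=\varphi(x_{ij},\nu_{\beta\alpha})\,a_{\alpha j}a_{\beta i},\\
\{b_{i\alpha},b_{j\beta}\}&=\varphi(y_{ij},\nu_{\alpha\beta})\,b_{j\alpha}b_{i\beta},\\
\{a_{\alpha i},b_{j\beta}\}&=\bigl(L^0_{ji}(\nu)\bigr)_{\alpha\beta}=\delta_{\alpha\beta}L^0_{ji}(\nu_\alpha).
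\end{aligned}
\end{equation}
These formulas have the same shape as those of \cite{AH}, but with the poles of $\Phi$ removed. The off-diagonal entries of $X,Y,\nu$ will compensate for the removal. The bracket changes sign under the involution
\begin{equation}\label{inv}
(X,Y,Z,a,b,\nu)\mapsto(-Y^{\sf t},-X^{\sf t},Z^{\sf t},b^{\sf t},a^{\sf t},\nu^{\sf t}),
\end{equation}
which sends $L$ to $L^{\sf t}$.

Let us prove the Jacobi identity at a generic point where $X,Y,\nu$ are diagonal. The differential of (\ref{calc}) contains $d\nu$ and $dX$ multiplied by divided differences of $F$. Therefore (\ref{br1}), (\ref{br2}) give
\begin{equation}\label{r1}
\{a_{\alpha i},F(\nu_\beta,x_k)a_{\beta k}\}=a_{\alpha k}a_{\beta i}
\Bigl[\Phi(x_{ik},\nu_{\beta\alpha})F(\nu_\beta,x_k)+\frac{F(\nu_\alpha,x_k)}{\nu_{\alpha\beta}}-\frac{F(\nu_\beta,x_i)}{x_{ik}}\Bigr].
\end{equation}
Here and below, the singularities of the square brackets at equal eigenvalues are removable. So we may treat all eigenvalues as independent variables, and equal indices need no separate discussion.

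Put $\lambda_\alpha=\lambda-\nu_\alpha$ in this subsection. Apply (\ref{r1}) to $F=\Phi(y_k-x_l,\lambda_\beta)$ and add the contribution of $\{a,b\}$. This expresses $\{a_{\alpha i},L_{kl}\}$ as
\begin{multline*}
a_{\alpha l}\sum_\beta b_{k\beta}a_{\beta i}\Bigl[\Phi(x_{il},\nu_{\beta\alpha})\Phi(y_k-x_l,\lambda_\beta)\\
+\Phi(y_k-x_i,\nu_{\alpha\beta})\Phi(y_k-x_l,\lambda_\alpha)-\frac{\Phi(y_k-x_i,\lambda_\beta)}{x_{il}}\Bigr].
\end{multline*}
By (\ref{fay}) we obtain
\begin{equation}\label{r2}
\{a_{\alpha i},L_{kl}(\lambda)\}=\tilde\Phi(x_{il},\lambda_\alpha)\,a_{\alpha l}L_{ki}(\lambda).
\end{equation}
We also have $\{L,\nu\}=0$ and $\{L,\tr uX\}=-Lu$. It follows that
\begin{equation}\label{r3}
\begin{aligned}
\{a_{\alpha i},L_{kl}F(x_l)\}&=a_{\alpha l}L_{ki}\bigl[\Phi(x_{il},\lambda_\alpha)F(x_l)-F(x_i)/x_{il}\bigr],\\
\{a_{\alpha i}F(x_i),L_{kl}\}&=a_{\alpha l}L_{ki}\bigl[\Phi(x_{il},\lambda_\alpha)F(x_i)-F(x_l)/x_{il}\bigr].
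\end{aligned}
\end{equation}
There are three kinds of triples to consider.

\emph{Triples containing an entry of $X$, $Y$ or $\nu$.} The vector field of such an entry is an infinitesimal change of basis. It preserves the covariant formulas (\ref{br1}), (\ref{br2}), and this is the Jacobi identity for the triple.

\emph{Triples $(a_{\alpha i},a_{\beta j},a_{\epsilon k})$.} By (\ref{r1}), the Jacobiator consists of a multiple of $a_{\alpha k}a_{\beta i}a_{\epsilon j}$, minus the same expression with $(\beta,j)$ and $(\epsilon,k)$ interchanged. The coefficient is the cyclic sum of
$$
\Phi(x_{ik},\nu_{\beta\alpha})\varphi(x_{jk},\nu_{\epsilon\beta})+\frac{\varphi(x_{jk},\nu_{\epsilon\alpha})}{\nu_{\alpha\beta}}-\frac{\varphi(x_{ji},\nu_{\epsilon\beta})}{x_{ik}}.
$$
After cyclic relabelling, the last two terms become $\varphi(x_{ik},\nu_{\beta\alpha})\Phi_0(x_{jk},\nu_{\epsilon\beta})$. So the coefficient is the cyclic sum of
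$$
\Phi(x_{ik},\nu_{\beta\alpha})\Phi(x_{jk},\nu_{\epsilon\beta})-\Phi_0(x_{ik},\nu_{\beta\alpha})\Phi_0(x_{jk},\nu_{\epsilon\beta}).
$$
It vanishes by (\ref{fay}) for $\Phi$ and for $\Phi_0$.

\emph{Triples $(a_{\alpha i},a_{\beta j},L_{kl})$.} By (\ref{r1})--(\ref{r3}), the Jacobiator consists of a multiple of $a_{\alpha l}a_{\beta i}L_{kj}$, minus the same expression with $(\alpha,i)$ and $(\beta,j)$ interchanged. The coefficient is
\begin{align*}
&\Bigl[\Phi(x_{il},\nu_{\beta\alpha})\tilde\Phi(x_{jl},\lambda_\beta)+\frac{\tilde\Phi(x_{jl},\lambda_\alpha)}{\nu_{\alpha\beta}}-\frac{\tilde\Phi(x_{ji},\lambda_\beta)}{x_{il}}\Bigr]\\
&-\Bigl[\Phi(x_{ji},\lambda_\beta)\tilde\Phi(x_{il},\lambda_\alpha)-\frac{\tilde\Phi(x_{jl},\lambda_\alpha)}{x_{ji}}\Bigr]
-\Bigl[\Phi(x_{jl},\lambda_\alpha)\varphi(x_{ij},\nu_{\beta\alpha})-\frac{\varphi(x_{il},\nu_{\beta\alpha})}{x_{jl}}\Bigr].
\end{align*}
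Express $\tilde\Phi$ and $\varphi$ through $\Phi$. The terms quadratic in $\Phi$ cancel by (\ref{fay}), and the linear terms cancel in pairs. What remains is $(x_{jl}-x_{il}-x_{ji})/(x_{ji}x_{il}x_{jl})=0$.

On a dense set, $b$ is recovered from $a$, $\nu$ and the residues of $L$. Hence the Jacobiator vanishes whenever two of its arguments are entries of $a$. By (\ref{inv}) it also vanishes whenever two of them are entries of $b$. This exhausts all cases.

\subsection{Hamiltonian vector fields}

Let $\delta=\{\,\cdot\,,\tr ML(\lambda')\}$ with a constant matrix $M$. Put $\Pi=ML(\lambda')$, $\tilde\Pi=L(\lambda')M$ and
$$
R_{ij}(\lambda)=\tilde\Phi(x_{ij},\lambda-\lambda')\Pi_{ij},\qquad
\tilde R_{ij}(\lambda)=\tilde\Phi(y_{ij},\lambda-\lambda')\tilde\Pi_{ij}.
$$
From (\ref{br1}), (\ref{r2}) and (\ref{inv}) we get
\begin{equation}\label{vf}
\begin{gathered}
\delta X=\Pi,\qquad\delta Y=\tilde\Pi,\qquad\delta\nu=0,\\
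\delta a_{\alpha i}=-\bigl(aR(\nu_\alpha)\bigr)_{\alpha i},\qquad
\delta b_{i\alpha}=\bigl(\tilde R(\nu_\alpha)b\bigr)_{i\alpha}.
\end{gathered}
\end{equation}
The entry $(\delta A+AR)_{\alpha i}$ is therefore
$$
\sum_ja_{\alpha j}\Pi_{ji}\bigl[\Phi(x-x_j,\lambda-\nu_\alpha)\Phi(x_{ji},\lambda-\lambda')-\Phi(x-x_i,\lambda-\nu_\alpha)\Phi(x_{ji},\nu_\alpha-\lambda')\bigr],
$$
and (\ref{fay}) gives
\begin{equation}\label{dA}
\delta A(x,\lambda)+A(x,\lambda)R(\lambda)=A(x,\lambda')\,\Pi\,\Phi(x-X,\lambda-\lambda').
\end{equation}

At generic points $L_{ki}=(bA(y_k,\lambda))_{ki}$. By (\ref{dA}), the variation of $a$ and $X$ contributes
$$
-(LR)_{ki}+(L(\lambda')\Pi)_{ki}\,\Phi(y_k-x_i,\lambda-\lambda')
$$
to $\delta L_{ki}$. By (\ref{inv}), the variation of $b$ and $Y$ contributes
$$
(\tilde RL)_{ki}-(\tilde\Pi L(\lambda'))_{ki}\,\Phi(y_k-x_i,\lambda-\lambda').
$$
Since $L(\lambda')\Pi=\tilde\Pi L(\lambda')$, we arrive at
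\begin{equation}\label{dL}
\delta L(\lambda)=\tilde R(\lambda)L(\lambda)-L(\lambda)R(\lambda).
\end{equation}
This is a covariant form of the quadratic bracket defined by Felder's dynamical $r$-matrix \cite{Felder}.

The matrix $Z$ differs from $L(\lambda)$ by a holomorphic function of the other variables. So (\ref{vf}) and (\ref{dL}) show that the bracket extends holomorphically to all of $\mathcal Q$.

The moment map of the diagonal $GL_N$ is $X-Y$. We define the phase space by reduction:
$$
\mathcal P=\{\text{points of $\mathcal Q$ with }X-Y=\eta\}/GL_N .
$$
On this level set (\ref{rel}) becomes (\ref{i1}), and
\begin{equation}\label{stab}
\text{no nonzero subspace of $\ker a$ is invariant under both $X$ and $Z$.}
\end{equation}
Indeed, on such a subspace $[X,Z]=\eta Z$. Then $Z$ is nilpotent there and its kernel is $X$-invariant, contrary to (S1).

By (\ref{stab}), the rows of $a$ multiplied by words in $X,Z$ span the space of rows. Taking $N$ of them as a basis gives a slice for the action. Hence the action is free, and $\mathcal P$ is a Poisson manifold of dimension $2N\ell+\ell^2$.

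If $M$ commutes with $L(\lambda')$, then $\tilde R=R$ on the level set, and (\ref{dL}) is a Lax equation. So the spectral invariants are in involution. Part (a) is proved.

\section{Wave functions from the Lax matrix}

From now on $Y=X-\eta$. Let $\Omega$ be a finite union of discs with disjoint closures, such that $\overline\Omega$ is reduced, $\spec\nu\subset\Omega$, and $L(\lambda)$ is invertible outside $\Omega+\Gamma$. Let $\Omega'\supset\overline\Omega$ be a slightly larger set of the same kind. Integrals in $\lambda$ are taken over $\p\Omega$, and integrals in $\lambda'$ over $\p\Omega'$. A prime on $A,B,L,\rho$ means evaluation at $\lambda'$.

Let $\mathcal O$ be the ring of functions holomorphic near $\overline\Omega$. The block matrices
$$
\M(\lambda,z)=\begin{pmatrix}\lambda-\nu&-a\\-b&z-L^0(\lambda)\end{pmatrix},\qquad
\mathbb A=(I,\ A-\rho a),\qquad \mathbb B=\begin{pmatrix}I\\B-b\rho\end{pmatrix}
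$$
have entries in $\mathcal O$. Block inversion gives
\begin{equation}\label{schur}
\det\M=\det(\lambda-\nu)\det(z-L),\qquad
\mathbb A(x)\M^{-1}\mathbb B(x')=\rho+A(x)(z-L)^{-1}B(x').
\end{equation}
By (\ref{Lmon}), $\det L$ has equally many zeros and poles modulo $\Gamma$. Hence $\det\M(\lambda,0)$ has exactly $\ell$ zeros $\mu_1,\dots,\mu_\ell$ in $\Omega$. By Rouch\'e's theorem, $\det\M$ has $\ell$ zeros in $\Omega$ for all small $z$ and for all large $z$.

For these $z$, the Smith normal form shows that the space
$$
\mathcal N_z=\mathcal O^{\ell+N}/\M\,\mathcal O^{\ell+N}
$$
has dimension $\ell$, and that the eigenvalues of multiplication by $\lambda$ on it are the zeros of $\det\M$. Let the columns of a matrix $h=\binom{h_1}{h_2}$, independent of $z$, represent a basis of $\mathcal N_z$. The coordinates of the class of a vector $k$ are
$$
[k]=\Bigl(\oint h^*\M^{-1}h\,d\lambda\Bigr)^{-1}\oint h^*\M^{-1}k\,d\lambda,
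$$
where $h^*$ is any matrix over $\mathcal O$ for which the first integral is invertible.

For large $z$ we take $h_1=I$, any $h_2$, and $h^*=(I,0)$. The first integral is then $I+O(z^{-1})$. For small $z$ we take any basis of $\mathcal N_0$. A suitable $h^*$ exists, because the second integral vanishes for all $h^*$ only if $\M^{-1}k$ is holomorphic. In both cases $[k]$ is holomorphic in $z$ and in the point of the phase space.

Let $c=(z-L)^{-1}(b\rho h_1+h_2)$ be the lower block of $\M^{-1}h$. We define
\begin{equation}\label{wave}
w=\oint\mathbb A\M^{-1}h\,d\lambda=\oint(\rho h_1+Ac)\,d\lambda,\qquad w^*=[\mathbb B],\qquad\Lambda=[\lambda h]
\end{equation}
for large $z$. The same formulas for small $z$ define $\bar w,\bar w^*,\bar\Lambda$. At $z=\infty$ we have $w=w^*=I$ and $\Lambda=\nu$. For $p\in\mathcal O$ and any $k$, by construction,
\begin{equation}\label{func}
\oint p\,\mathbb A\M^{-1}k\,d\lambda=w\,p(\Lambda)\,[k].
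\end{equation}
We have $A(x+\omega)=e^{\kappa(\lambda-\nu)}A(x)$, and $(e^{\kappa(\lambda-\nu)}-1)\rho$ is holomorphic. So (\ref{func}) with $p=e^{\kappa\lambda}$ gives the monodromy (\ref{bloch}).

Let $W,\bar W$ have the symbols $w,\bar w$. Let $W^*,\bar W^*$ be obtained from $w^*,\bar w^*$ by placing the powers of $T$ on the left. By (\ref{schur}) and (\ref{func}), the coefficient of $T^{-n}$ in $Wp(\Lambda(T))T^mW^*$ is
\begin{equation}\label{coef}
\oint z^{m+n-1}dz\oint p\,\bigl(\rho+A(x)(z-L)^{-1}B(x-n\eta)\bigr)d\lambda,
\end{equation}
with $z$ on a large circle. A small circle gives the same coefficient for the barred operators.

Take $p=1$ and $m=0$. The term with $\rho$ gives $\delta_{n0}I$. The other term is either zero or $\pm\oint A(x)L^{n-1}B(x-n\eta)\,d\lambda$. By (\ref{Lmon}) this integrand has trivial monodromy in $\lambda$, and all its poles lie in $\Omega+\Gamma$. So the integral vanishes. Hence $W^*=W^{-1}$ and $\bar W^*=\bar W^{-1}$, and in particular $\det g\not\equiv0$.

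Subtracting the two versions of (\ref{coef}), we find for every $m\in\mathbb Z$
\begin{equation}\label{Rop}
\mathcal R_{p,m}:=Wp(\Lambda(T))T^mW^{-1}-\bar Wp(\bar\Lambda(T))T^m\bar W^{-1}
=\sum_{n\in\mathbb Z}\oint p\,AL^{m+n-1}T^{-n}B\,d\lambda .
\end{equation}

One more identity is needed. By (\ref{fay}),
$$
B(x,\lambda')A(x,\lambda)=L'\,\Phi(x-X,\lambda-\lambda')-\Phi(x-Y,\lambda-\lambda')\,L .
$$
Multiply this by $c$, substitute $Lc=zc-b\rho h_1-h_2$, and integrate in $\lambda$. The matrix $(B'+\Phi(x-Y,\lambda-\lambda')b)\rho$ is holomorphic in $\Omega$, so the terms with $h_1,h_2$ drop out of $B'w$. In operator form the result is
\begin{equation}\label{key}
B'\,W=(L'-T)\,\Xi,\qquad B'\,\bar W=(L'-T)\,\bar\Xi .
\end{equation}
Here $\Xi,\bar\Xi$ are the operators whose symbols are the expansions of $\oint\Phi(x-X,\lambda-\lambda')\,c\,d\lambda$ at $z=\infty$ and at $z=0$.

We can now check (E2). Put $K_0(z)=\oint(I,0)\M^{-1}h\,d\lambda$ for large $z$. The definition of $w^*$ reads
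$$
K_0(T)W^{-1}=I+\sum_{n\ge1}\oint\rho'a\,L'^{\,n-1}T^{-n}B'\,d\lambda' .
$$
By (\ref{key}) the sum telescopes:
\begin{equation}\label{tel}
\bigl(T^jK_0(T)W^{-1}\bigr)_{\ge0}W=\oint\rho'aL'^{\,j}\,\Xi\,d\lambda'+T^j\Bigl(W-\oint\rho'a\,\Xi\,d\lambda'\Bigr).
\end{equation}
The last term does not depend on $x$, because $\oint\rho'a\,\Phi(x-X,\lambda-\lambda')\,d\lambda'=A-\rho a$. The same formula holds with $\bar W,\bar\Xi$ as the right factors. Since $K_0=I+O(z^{-1})$, it follows that $\det\sigma(x-X)$ is a common denominator of all the $\mathbf w_j$.

Thus the pair $W,\bar W$ is elliptic. So is any pair $WK(T)$, $\bar W\bar K(T)$, where $K=I+O(z^{-1})$ and $\bar K$ is an invertible power series, both independent of $x$. We say that all these pairs are \emph{attached} to the given point of $\mathcal P$. A change of the bases $h$ only changes $K$ and $\bar K$.

\section{The higher Hamiltonian equations}

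\subsection{Evolution of the wave operators}

For a polynomial $p$ and $m\in\mathbb Z$, let $V_{p,m}$ be the Hamiltonian vector field of the closed form
$$
\theta_{p,m}=\oint p\,\tr(L^{m-1}dL)\,d\lambda .
$$
It is the integral over $\p\Omega'$ of the fields (\ref{vf}) with $\Pi=\tilde\Pi=p(\lambda')L'^{\,m}$. We denote the derivative along $V_{p,m}$ by a dot, and the integrated matrix $R(\lambda)$ again by $R$. This matrix has entries in $\mathcal O$, and $\dot L=[R,L]$.

By (\ref{vf}), the matrices $r=\rho(\dot a+aR)$ and $s=(Rb-\dot b)\rho$ also have entries in $\mathcal O$. The Lax equation gives $\dot L^0=[R,L^0]+sa-br$. Together these relations say that
$$
\dot\M=\begin{pmatrix}0&0\\s&R\end{pmatrix}\M-\M\begin{pmatrix}0&r\\0&R\end{pmatrix}.
$$
Let us transport both bases along the trajectory by $\dot h_1=0$, $\dot h_2=sh_1+Rh_2$. This identifies the $\mathcal O$-modules $\mathcal N_z$ at different times, so $\Lambda$ and $\bar\Lambda$ stay constant. It also gives $\dot c=Rc$. From (\ref{wave}) and (\ref{dA}) we then get
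$$
\dot W=\oint p\,A'L'^{\,m}\,\Xi\,d\lambda',\qquad \dot{\bar W}=\oint p\,A'L'^{\,m}\,\bar\Xi\,d\lambda' .
$$
On the other hand,
$$
\sum_{n\ge1}L'^{\,n-1}T^{-n}(L'-T)=-1,\qquad \sum_{n\le0}L'^{\,n-1}T^{-n}(L'-T)=1 .
$$
Comparing with (\ref{Rop}) and (\ref{key}), we conclude that
\begin{equation}\label{evol}
\dot W=-(\mathcal R_{p,m})_{<0}W,\qquad \dot{\bar W}=(\mathcal R_{p,m})_{\ge0}\bar W .
\end{equation}
Constant right factors $K,\bar K$ only conjugate $\Lambda,\bar\Lambda$. So (\ref{evol}) holds with any attached pair as the initial value.

Next we relate the fields $V_{p,m}$ to the spectral curve $\det\M=0$. Its branches are the eigenvalues of $\Lambda$, so
\begin{equation}\label{var}
\tr\bigl(p(\Lambda)d\Lambda\bigr)=-\oint p\,(d\log\det\M)\,d\lambda
=\tr\bigl(p(\nu)d\nu\bigr)+\oint p\,\tr\bigl((z-L)^{-1}dL\bigr)d\lambda .
\end{equation}
The same formula holds for $\bar\Lambda$.

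For $m=0$ we have $\dot X=0$ and $R=\oint p(\lambda')\zeta(\lambda-\lambda')\,d\lambda'=-p(\lambda)$. Hence $\dot a=p(\nu)a$ and $\dot b=-bp(\nu)$, so $V_{p,0}$ is also the Hamiltonian field of $\tr(p(\nu)d\nu)$. Expanding (\ref{var}) at $z=\infty$ and at $z=0$, we obtain the following Hamiltonian fields:
\begin{equation}\label{gen}
\tr\bigl(p(\Lambda)d\Lambda\bigr)\ \longmapsto\ \sum_{k\ge0}z^{-k}V_{p,k},\qquad
-\tr\bigl(p(\bar\Lambda)d\bar\Lambda\bigr)\ \longmapsto\ \sum_{k<0}z^{-k}V_{p,k}.
\end{equation}
In particular, the symmetric functions of $\mu_1,\dots,\mu_\ell$ are Casimir functions.

\subsection{Positive times}

The characteristic polynomial of $\Lambda(z)$ has coefficients convergent at $z=\infty$. By Puiseux's theorem, so do its factors corresponding to the blocks $E_\alpha$. These factors are coprime, so $E_\alpha=e_\alpha(\Lambda(z),z)$, where $e_\alpha(\lambda,z)$ is a polynomial in $\lambda$ with coefficients meromorphic at $z=\infty$.

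Let $\lambda_\alpha(z)$ be the sum of the eigenvalues of the block $E_\alpha$. On a sufficiently large circle in $z$, the eigenvalues of different blocks are distinct. So $\lambda_\alpha(z)$ continues holomorphically to nearby points of $\mathcal P$, and we can set
\begin{equation}\label{Hp}
H_{m\alpha}=\oint z^{m-1}\lambda_\alpha(z)\,dz .
\end{equation}
This function is a spectral invariant, so its flow preserves the spectral curve. Along the trajectory we therefore have $d\lambda_\alpha=\tr(e_\alpha(\Lambda,z)\,d\Lambda)$.

Write $z^me_\alpha=\sum_kp_k(\lambda)z^k=P_++P_-$, where $P_+$ collects the finitely many terms with $k\ge0$. By (\ref{gen}), the Hamiltonian field of $H_{m\alpha}$ along the trajectory is $\sum_{k\ge0}V_{p_k,k}$. For $k\ge0$ the barred term of $\mathcal R_{p_k,k}$ contains no negative powers of $T$. Hence (\ref{evol}) becomes
$$
\dot W=-(\mathcal B_{m\alpha})_{<0}W+WP_-(\Lambda(T),T),\qquad
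\dot{\bar W}=(\mathcal B_{m\alpha})_{\ge0}\bar W-\bar WP_+(\bar\Lambda(T),T).
$$
It follows that $We^{-tP_-(\Lambda(T),T)}$ and $\bar We^{tP_+(\bar\Lambda(T),T)}$ solve the Sato equations in $t=t_{m\alpha}$. This pair is attached to the moving point and has the same $\Lambda,\bar\Lambda$ as the initial one.

\subsection{Negative times}

Let $\bar\lambda_\alpha(z)$ be the sum of the eigenvalues of the block $\bar E_\alpha$ of $\bar\Lambda(z)$. Integrating over a small circle, we set
\begin{equation}\label{Hn}
\bar H_{m\alpha}=-\oint z^{-m-1}\bar\lambda_\alpha(z)\,dz .
\end{equation}
As before, $\bar E_\alpha=\bar e_\alpha(\bar\Lambda(z),z)$. Write $z^{-m}\bar e_\alpha=\sum_k\bar p_k(\lambda)z^k=\bar P_++\bar P_-$, where $\bar P_-$ collects the finitely many terms with $k<0$. By (\ref{gen}), the Hamiltonian field is $\sum_{k<0}V_{\bar p_k,k}$, and (\ref{evol}) becomes
$$
\dot W=(\bar{\mathcal B}_{m\alpha})_{<0}W-W\bar P_-(\Lambda(T),T),\qquad
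\dot{\bar W}=-(\bar{\mathcal B}_{m\alpha})_{\ge0}\bar W+\bar W\bar P_+(\bar\Lambda(T),T).
$$
So $We^{t\bar P_-(\Lambda(T),T)}$ and $\bar We^{-t\bar P_+(\bar\Lambda(T),T)}$ solve the Sato equations in $t=\bar t_{m\alpha}$.

Since the equations (\ref{sato}) are compatible, composing these flows gives the unique solution of the hierarchy with the given initial pair.

For the matrix hierarchy, $\lambda_\alpha=\tr\Lambda$ and $\bar\lambda_\alpha=\tr\bar\Lambda$. Both are given by $\oint\lambda\,\p_\lambda\log\det\M\,d\lambda$. Expanding in $z$ and integrating by parts, we get
\begin{equation}\label{trL}
\tr\Lambda=\tr\nu+\sum_{m\ge1}\frac{z^{-m}}m\oint\tr L^m\,d\lambda,\qquad
\tr\bar\Lambda=\sum_\beta\mu_\beta+\sum_{m\ge1}\frac{z^{m}}m\oint\tr L^{-m}\,d\lambda .
\end{equation}
This gives (\ref{i3}), with the residues taken in $\Omega$. Part (b) is proved.

\section{Completeness of the pole ansatz}

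In this section we show that an elliptic pair is attached to a point of $\mathcal P$. By section 5, the solution which starts from this pair is then the one constructed above.

Given $X$, $Y=X-\eta$ and $b$, put
$$
J(F)=\oint(y-Y)^{-1}b\,F(y)\,dy
$$
for $F$ holomorphic near $\spec Y$. The principal part of $(x-Y)^{-1}bF(x)$ is then $(x-Y)^{-1}J(F)$.

Our first aim is to find $X,Z,a,b$ satisfying (\ref{rel}), (S1), (S2), with $\Sigma'=\spec X\cup\spec Y$ reduced, and a pair of series $\mathbf C=(C,\bar C)$, such that
\begin{equation}\label{ans}
\mathbf w=a(x-X)^{-1}\mathbf C+\mathbf w^{\rm reg},\qquad (z-Z)\mathbf C=J(\mathbf w^{\rm reg}).
\end{equation}
Here $\mathbf w^{\rm reg}$ is holomorphic near $\Sigma'$, $C=O(z^{-1})$, and $\bar C$ is a power series in $z$.

\subsection{Simple poles}

Suppose that the poles $x_i$ of a solution are simple and that no two of them differ by $\eta$ modulo $\Gamma$. The $t_1$-equations are
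$$
\p_{t_1}W+WT=\mathcal A\,W,\qquad \p_{t_1}\bar W=\mathcal A\,\bar W,\qquad \mathcal A=T+\xi_1(x)-\xi_1(x+\eta).
$$
Their residues at $x=x_i-\eta$ give, as in \cite{KZ},
$$
z\res_{x_i}\mathbf w=S_i\,\mathbf w(x_i-\eta),\qquad S_i=\res_{x_i}\xi_1 .
$$
Factor $S_i=a_ib_i$ with $a_i$ injective and $b_i$ surjective. Let $X$ be equal to $x_i$ on the $i$th block, and put
$$
Z_{ij}=\frac{b_ia_j}{x_{ij}-\eta},\qquad \mathbf C_i=z^{-1}b_i\,\mathbf w(x_i-\eta).
$$
Then (\ref{rel}), (S1), (S2) and (\ref{ans}) hold.

\subsection{Arbitrary poles}

Now let $\eta$ have infinite order, and assume (E2). The poles of the $\mathbf w_j$ form a finite subset of $\mathbb C/\Gamma$, which splits into finite strings with step $\eta$. Lift each string to an arithmetic progression. We get a set $\Sigma\subset\mathbb C$ for which $\Sigma'=\Sigma\cup(\Sigma-\eta)$ is reduced.

Let $\mathcal U_s$ be the $\mathbb C[x]$-module generated by the principal parts at $s$ of the rows of all the $\mathbf w_j$. By (E2) and (\ref{rec1}), the pole orders of all $\mathbf w_j$ and $\xi^*_j$ are bounded by one number $d$. So the principal parts of the rows of $\xi_j^*\mathbf w$ lie in the span of those of $(x-s)^k\mathbf w$ with $-d\le k<d$. By (\ref{rec}), $\mathcal U_{s+\eta}$ is finite-dimensional whenever $\mathcal U_s$ is. Each string is preceded by a regular point, so $\bigoplus_{s\in\Sigma}\mathcal U_s$ has a finite dimension $N$.

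We now take what linear systems theory calls a minimal realization. Arrange a basis of $\bigoplus\mathcal U_s$ as the rows of a matrix, and let $X$ be the matrix of multiplication by $x$. This matrix of rows has the form $(x-X)^{-1}\mathbf C$, and the principal part of $\mathbf w_j$ on $\Sigma'$ is
\begin{equation}\label{real}
C_j^*\,(x-X)^{-1}\mathbf C
\end{equation}
with constant matrices $C_j^*$. Two minimality properties hold:
\begin{itemize}
\item[(M1)] no nonzero $X$-invariant subspace is killed by all the $C_j^*$, because the principal parts of the rows of the $\mathbf w_j$ generate the module;
\item[(M2)] no proper $X$-invariant subspace contains the columns of all coefficients of $\mathbf C$, because the basis is linearly independent.
\end{itemize}

Put $a=C_0^*$, and let $b$ be the coefficient of $z^{-1}$ in $C$. By (\ref{rec1}),
$$
\xi_j^*=-C^*_{j-1}(x-Y)^{-1}b+\xi_j^{*\,\rm reg}.
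$$
Introduce
$$
\tilde{\mathbf C}=z\mathbf C-J(\mathbf w^{\rm reg}),\qquad
\tilde C_j^*=C_j^*-\oint\xi_j^{*\,\rm reg}(x)\,a\,(x-X)^{-1}dx .
$$
The principal part of (\ref{rec}) on $\Sigma'$ then takes the form
$$
\bigl(-C^*_{j-1},\ \tilde C_j^*\bigr)\,(x-\mathbb X)^{-1}\binom{\tilde{\mathbf C}}{\mathbf C}=0,\qquad
\mathbb X=\begin{pmatrix}Y&-ba\\0&X\end{pmatrix},\qquad j\ge1 .
$$

Consider the $\mathbb X$-invariant subspace of $\mathbb C^N\oplus\mathbb C^N$ generated by the columns of the coefficients of $\binom{\tilde{\mathbf C}}{\mathbf C}$. It is killed by all the $(-C^*_{j-1},\tilde C_j^*)$. By (M1) it meets the first summand trivially, and by (M2) it projects onto the second. Hence it is the graph $\{(Zv,v)\}$ of a matrix $Z$.

Invariance of the graph is exactly (\ref{rel}). Moreover,
$$
\tilde{\mathbf C}=Z\mathbf C,\qquad \tilde C_j^*=C^*_{j-1}Z .
$$
The first equation is (\ref{ans}), and together with (M2) it gives (S2). The second, together with (M1), gives (S1).

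\subsection{Identification of the wave functions}

Starting from (\ref{ans}), we first prove that $L(\lambda)$ is invertible when
\begin{equation}\label{outside}
\lambda\notin(\spec\nu\cup\spec\mu)+\Gamma .
\end{equation}
Consider pairs $(\psi,v)$, where $v\in\mathbb C^N$ and $\psi$ is a meromorphic germ on $\Sigma'$ such that $\psi^{\rm reg}=\psi-a(x-X)^{-1}v$ is holomorphic. They form a module over the holomorphic germs, in which $x$ acts as $(x\psi,Xv)$. By (\ref{rel}), the map
$$
(\psi,v)\mapsto Zv+J(\psi^{\rm reg})
$$
intertwines this action with $Y$. It is onto by (S2). Let $\mathcal F$ be its kernel. By (S1), an element of $\mathcal F$ is determined by $\psi$.

The module of pairs thus has two submodules. One consists of the holomorphic germs ($v=0$) and has quotient $(\mathbb C^N,X)$. The other is $\mathcal F$, with quotient $(\mathbb C^N,Y)$. Comparing lengths at each point, we see that $\mathcal F$ has a basis matrix $g_0(x)$ whose determinant is a unit times $\det(x-Y)/\det(x-X)$.

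The term of order $z^0$ in the barred half of (\ref{ans}) says that the columns of $g$ lie in $\mathcal F$. So $g_0^{-1}g$ is holomorphic near $\Sigma'$. By (\ref{bloch}), $\det g$ has no more zeros than poles modulo $\Gamma$. It follows that $g_0^{-1}g$ is invertible on $\Sigma'$ and that $g$ is invertible outside $\Sigma'+\Gamma$. In the trigonometric case $g(\pm\infty)$ are invertible too. In particular,
\begin{equation}\label{tau}
\det g(x)\ \text{ has the same divisor as }\ \frac{\det\sigma(x+\eta-X)}{\det\sigma(x-X)} .
\end{equation}
For $\ell=1$, where $g=\tau(x+\eta)/\tau(x)$, this identifies the eigenvalues of $X$ with the zeros of the tau-function.

Now let $L(\lambda)v=0$ with $\lambda$ as in (\ref{outside}), and put $\psi=A(x,\lambda)v$. By (\ref{lax}), $(\psi,v)\in\mathcal F$. So $g^{-1}\psi$ is entire, with multipliers $e^{\kappa(\lambda-\mu)}$. The Lemma gives $\psi=0$, and hence $v=0$. In the trigonometric case the argument also covers $\lambda=\pm\infty$, since $g^{-1}\psi$ is then bounded and vanishes at $x=\mp\infty$.

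Our tuple therefore defines a point of $\mathcal P$, and we may take for $\Omega$ small discs around $\spec\nu\cup\spec\mu$.

It remains to compare the given $w$ with (\ref{wave}). Consider the formal series
$$
G=w-\oint(A-\rho a)\,C\,(\lambda-\Lambda)^{-1}d\lambda ,
$$
and let $D$ be the operator $M\mapsto M\Lambda-\nu M$. The series $G$ is holomorphic near $\Sigma'$ and satisfies
$$
G(x+\omega)=e^{\kappa D}G(x)-\frac{e^{\kappa D}-1}{D}(aC).
$$
Its coefficients are therefore entire. Apply the Lemma to each finite truncation in $z^{-1}$. It shows that $G$ is constant and that $G\Lambda-\nu G=aC$.

Put $k=\M\binom GC(\lambda-\Lambda)^{-1}$. The last relation and (\ref{ans}) are the two block rows of the equation $\oint k\,d\lambda=0$. Then also $\oint\lambda^nk\,d\lambda=(\oint k\,d\lambda)\Lambda^n=0$ for all $n\ge0$, so the coefficients of $k$ lie in $\mathcal O$. By the definition of $G$,
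$$
w=\oint\mathbb A\M^{-1}k\,d\lambda .
$$
By (\ref{func}), $w$ is the function (\ref{wave}) multiplied on the right by $K=[k]$. Comparing leading coefficients, we see that $K=I+O(z^{-1})$. Since $\lambda k-k\Lambda=\M\binom GC$, the series $K$ conjugates the matrix $\Lambda$ of (\ref{wave}) into the given one. The same argument applies to $\bar w$, with an invertible $\bar K$. So the pair is attached to our point.

Finally we prove uniqueness. Take any point to which the pair is attached, and use $h_2=0$ for large $z$. Equation (\ref{ans}) holds with $\mathbf C=\oint c\,d\lambda$, since it is the lower block of $\oint\M\,(\M^{-1}h)\,d\lambda=0$. By (\ref{tel}), the principal parts of the $\mathbf w_j$ are given by (\ref{real}) with
$$
C_j^*=\oint\rho\,aL^j\,d\lambda,\qquad C=\sum_{n\ge0}z^{-n-1}\oint L^nb\rho\,d\lambda ,
$$
up to unitriangular recombinations which fix the leading terms $a$ and $b$.

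Let $U$ be the largest $X$-invariant subspace killed by all the $C_j^*$. It lies in $\ker a$, so on $U$ we have $L=Z$ and $YZ=ZX$. Hence $ZU\subset U$, and $U=0$ by (\ref{stab}). This is (M1), and (M2) follows by (\ref{inv}). So the principal parts determine $X,a,b,\mathbf C$ up to a change of basis. Then (\ref{ans}), (\ref{rel}) and (M2) determine $Z$. Part (c) is proved.

\section{The Krichever--Zabrodin model}

\subsection{Brackets and equations of motion}

Suppose that the $x_i$ are distinct and that $x_{ij}\neq\eta$. A point of $\mathcal P$ is then given by $x_i$, $\nu$, the columns $a_i$ and the rows $b_i$, up to the rescalings $a_i\to d_ia_i$, $b_i\to d_i^{-1}b_i$. The matrix $S_i=a_ib_i$ is the residue of $\xi_1$ at $x_i$.

The matrix $S_i$ extends to $\mathcal Q$ as the invariant function $a\,\pi_i(X)\pi_i(Y)\,b$, where $\pi_i$ denotes the spectral projector. At a diagonal point, its differential is that of $a_ib_i$ with $da_i$, $db_i$ replaced by
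$$
da_i+\sum_{k\ne i}\frac{a_k\,dX_{ki}}{x_{ik}},\qquad db_i+\sum_{k\ne i}\frac{dY_{ik}\,b_k}{y_{ik}} .
$$
By (\ref{br1}), the only effect of these corrections is to add $1/x_{ij}$ to $\varphi$ in the first two lines of (\ref{br2}) when $i\ne j$. (The two cross terms give $2/x_{ij}$, and the term quadratic in the corrections gives $-1/x_{ij}$.)

At $\nu=0$, the brackets of functions of $x_i,S_i$ are therefore computed from
\begin{equation}\label{hom}
\begin{gathered}
\{x_i,a_{\alpha j}\}=\delta_{ij}a_{\alpha j},\qquad\{x_i,b_{j\alpha}\}=\{x_i,x_j\}=0,\\
\{a_{\alpha i},a_{\beta j}\}=\zeta_{ij}\,a_{\alpha j}a_{\beta i},\qquad
\{b_{i\alpha},b_{j\beta}\}=\zeta_{ij}\,b_{j\alpha}b_{i\beta},\\
\{a_{\alpha i},b_{j\beta}\}=\delta_{\alpha\beta}\,\zeta(x_{ji}-\eta)f_{ji}.
\end{gathered}
\end{equation}
All our flows preserve $\nu$. Put $v(x)=\zeta(x)-\zeta(x+\eta)$. For $H_1=\tr f$, formulas (\ref{hom}) give, up to a rescaling,
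$$
\dot x_i=f_{ii},\qquad\dot a_i=\sum_{j\ne i}v(x_{ij})\,a_jf_{ji},\qquad\dot b_i=-\sum_{j\ne i}v(x_{ji})\,f_{ij}b_j .
$$
These are the equations of \cite{KZ}.

The matrix $\nu$ is the moment map of $GL_\ell$. Hence the $GL_\ell$-invariant functions on the locus $\nu=0$ form a Poisson algebra. They are the functions of $x_i$ and $f$ which are invariant under diagonal conjugation of $f$, and for them (\ref{hom}) gives (\ref{i4}).

This does not contradict the failure of the Jacobi identity reported in \cite{AH}. The variables $f_{ij}$ are taken there in a gauge where one spin component of every particle equals $1$, so they are not invariant under all of $GL_\ell$. The limiting expression of \cite[Appendix B]{AH} differs from the second line of (\ref{i4}) by terms which drop out on invariant functions. We have shown that on these functions the Jacobi identity does hold.

\subsection{Integrability}

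For $\ell=1$, the bracket (\ref{i4}) is the canonical one under the substitution
$$
f_{ii}=e^{p_i}\prod_{k\ne i}\frac{\sigma(x_{ik}+\eta)}{\sigma(x_{ik})},
$$
and integrability is classical \cite{Ruij}. Let $2\le\ell\le N$. The reduced space has dimension $d=2N\ell-\ell^2+1$.

We use the following result of \cite[Theorem 3.1 and section 4]{KZ}. Expanding the coefficients of $\det(z-L(\lambda))$ in a basis of functions of $\lambda$ gives $N\ell-\ell(\ell-1)/2$ integrals, and these are independent. In particular, at a general point the zeros $\mu_\beta$ are distinct and nonzero, and the only relation between them fixes their sum. They give $\ell-1$ Casimir functions.

By (a) all the integrals are in involution. Their number equals $d-\frac12(d-\ell+1)$. So it remains to prove that the rank of the bracket is at least $d-\ell+1$.

Let $\delta$ be a tangent vector to $\mathcal Q$ at a general point of the level set, with $\delta\nu=0$, $\delta X=\delta Y$ and $\delta\mu_\beta=0$. Let $v_\beta$ span $\ker L(\mu_\beta)$. The functions $1$, $\tilde\Phi(x,-\lambda')$ and $\tilde\Phi(x,\mu_\beta-\lambda')$ of $\lambda'$ are linearly independent, since their poles are different. So a finite sum of the fields (\ref{vf}) can have any prescribed $\delta X$, $R(0)$ and $R(\mu_\beta)$. Subtracting such a sum, and using $\operatorname{rank}a=\ell$ and (\ref{dL}), we reach a vector with
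$$
\delta X=0,\qquad\delta a=0,\qquad\delta L(\mu_\beta)\,v_\beta=0 .
$$

For this vector, $F=\delta L\,L^{-1}$ is regular at the $\mu_\beta$. It is also regular at $\lambda=0$, because $L^{-1}$ and $\rho aL^{-1}$ are, up to sign, blocks of $\M(\lambda,0)^{-1}$. By (\ref{Lmon}), the Lemma applies with $D=\ad Y$ and $v=\delta Y$. So $F$ is constant, $\delta Y=[F,Y]$ and $\delta b=Fb$. This is the Hamiltonian vector of $-\tr FY$.

Thus the original vector $\delta$ is the image of a covector under the Poisson tensor. Since $\delta$ is tangent to the level set of the moment maps, this covector annihilates the group orbits, and so it descends to the reduced space. The vectors with $\delta\mu_\beta=0$ have codimension $\ell-1$ there. The rank is therefore $d-\ell+1$, and part (d) is proved.

\subsection{The scalar and trigonometric cases}

For $\ell=1$ and $\nu=0$, formulas (\ref{trL}) say that the Hamiltonians are the coefficients of the expansions of $\lambda(z)$ at the two marked points of the spectral curve. This is the result of \cite{PZ21}.

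In the trigonometric case with $\nu=0$ and any $\ell$, we have
$$
L(\pm\infty)=e^{\mp\gamma\eta}e^{\pm\gamma X}\,\mathsf L\,e^{\mp\gamma X},\qquad
\mathsf L_{ij}=\frac{\gamma f_{ij}}{\sinh\gamma(x_{ij}-\eta)} .
$$
The sum of the residues of a periodic function $F$ equals $(F(+\infty)-F(-\infty))/2\gamma$. Hence (\ref{i3}) becomes
$$
H_m=-\frac{\sinh m\gamma\eta}{m\gamma}\tr\mathsf L^m,\qquad
\bar H_m=-\frac{\sinh m\gamma\eta}{m\gamma}\tr\mathsf L^{-m}.
$$
For $\ell=1$ these are the Hamiltonians of \cite{PZ19}. The extra factor $1/\eta$ there comes from writing $e^{\eta p_i}$ in place of $e^{p_i}$.

\section{Conclusion}

We have identified the elliptic and trigonometric solutions of the matrix Toda lattice hierarchy with the trajectories of the spin Ruijsenaars--Schneider hierarchy, in all positive and negative times. The Hamiltonians come from the branches of the spectral curve over $z=\infty$ and $z=0$. Treating the positions of the particles and the poles of the Lax matrix as matrices makes the bracket regular both at collisions and at $\nu=0$. This provides an explicit Hamiltonian structure for the undeformed model of \cite{KZ}.

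The results have the following limits. They are local in the times, and they assume the non-resonance of the monodromy in (E1). The separate multi-component Hamiltonians are defined only when different blocks have no common branch of the spectral curve. When $\eta$ has finite order, the construction and the Hamiltonian equations remain valid. In that case a string of poles can close up, and we have proved completeness only for simple poles not differing by $\eta$.

\end{document}
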